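\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the abstract Cwikel estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M_f$ be the operator of multiplication by $f$ on $L_2(\bbR^d)$ and let $g(-i\nabla)$ be the Fourier multiplier with symbol $g$. Answering a question of Simon, Cwikel \cite{Cwikel} showed that $M_fg(-i\nabla)$ lies in the weak Schatten ideal $\cL_{p,\infty}$ whenever $p>2$, $f\in L_p$ and $g\in L_{p,\infty}$. Weidl \cite{Weidl} put the two functions on an equal footing by estimating the singular values of this operator through the decreasing rearrangement of $f\otimes g$.

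Levitina, Sukochev and Zanin \cite{LSZ} found that a Hilbert--Schmidt bound is the only input such estimates need. Their setting consists of two semifinite von Neumann algebras $(\cA_1,\tau_1)$, $(\cA_2,\tau_2)$ with representations $\pi_1$, $\pi_2$ on one Hilbert space $\cH$, subject to
$$\|\pi_1(x)\pi_2(y)\|_2\leq\|x\|_2\|y\|_2,\quad x\in\cL_2(\cA_1),\ y\in\cL_2(\cA_2)$$
(see Hypothesis \ref{hyp}). Their main theorem \cite[Theorems 1.1 and 3.4]{LSZ} is the following statement with $532$ in place of $2$. Here $\mu$ is the singular value function and $\prec\prec$ is Hardy--Littlewood submajorisation.

\begin{theorem}\label{intro_thm}
If $x\otimes y\in(\cL_2+\cL_\infty)(\cA_1\otimes\cA_2,\tau_1\otimes\tau_2)$, then the operator $\pi_1(x)\pi_2(y)$ is bounded and
$$\mu^2_{\cB(\cH)}(\pi_1(x)\pi_2(y))\prec\prec 2\mu^2_{\cA_1\otimes\cA_2}(x\otimes y).$$
\end{theorem}

As in \cite{LSZ}, this yields Cwikel estimates in every interpolation space for the couple $(L_2,L_\infty)$ (Corollary \ref{cor}). The constant cannot be lowered below $4/3$ (Remark \ref{rem_lower}).

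The purpose of this note is to give a short proof of Theorem \ref{intro_thm}. We write $|x|^2$ as the integral of its spectral projections $E_{|x|^2}(s,\infty)$ and, for each $s$, cut $|y|^2$ at the height $\lambda/s$. When the product is tested on $n$ orthonormal vectors, the lower part of $y$ contributes at most $n\lambda$ and the upper part at most $\int_0^\infty(\mu^2(t,x\otimes y)-\lambda)_+dt$. For $\lambda=\mu^2(n,x\otimes y)$ these two numbers add up to $\int_0^n\mu^2(t,x\otimes y)dt$.

Let us compare this with earlier arguments. The proof in \cite{LSZ}, on which the explicit constants of McDonald and Ponge \cite{MP} are also based, follows Cwikel's scheme. Both factors are decomposed dyadically, and the resulting double series is divided into a bounded operator and a Hilbert--Schmidt operator, each with its own orthogonality argument. This is done for positive, bounded, $\tau$-compact $x$ and $y$, and the three restrictions are then removed by separate arguments. The proof below applies to general $x$ and $y$ directly and involves no series or limits of operators.

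Two simpler routes to the classical estimate are known. The one closest to ours is due to Frank \cite[Sections 2 and 3]{Frank} and builds on work of Rumin \cite{Rumin1,Rumin2}. The device of making a spectral cut at a variable height, applying the triangle inequality and integrating over the height is Rumin's, and its use for Cwikel's theorem is Frank's. In \cite{Frank} it gives a pointwise bound for the density of an operator on a measure space, from which the weak $L_p$ estimate is deduced by duality. Our modification is to let the same variable run through the spectral projections of the other factor. The Hilbert--Schmidt hypothesis can then be applied to these projections, and densities, duality and power-type assumptions all become unnecessary.

The second route, due to Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}, keeps Cwikel's decomposition into two operators but constructs it from a multiplicative convolution; their simplest choice also pairs two sharp cutoffs. It rests on a maximal Fourier multiplier bound and a computation with integral kernels. Liu and Zhang \cite{LZ} recently adapted it to an $L\log L$ estimate on a class of finite von Neumann algebras. To our knowledge, neither route has been carried out in the generality of Theorem \ref{intro_thm}. We do not claim to improve the constants of \cite{Frank,HKRV} in the classical weak $L_p$ estimate.

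\section{Preliminaries}

Everything in this section is standard. Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators \cite{FK}. We write $E_a$ for the spectral measure of a self-adjoint operator $a$ and $m$ for Lebesgue measure. The quantity $\|x\|_2=\tau(|x|^2)^{1/2}$ may be infinite, and $0\cdot\infty=0$.

The singular value function of $x\in S(\cM,\tau)$ is
$$\mu(t,x)=\inf\{\|x(1-e)\|_\infty:\ e\in\cM\text{ is a projection},\ \tau(e)\leq t\},\quad t\geq0.$$
It is nonincreasing and has the same distribution as $|x|$ \cite[Proposition 2.2]{FK}. Hence, for $s\geq0$,
\begin{equation}\label{distribution}
\|E_{|x|^2}(s,\infty)\|_2^2=m\{\mu^2(x)>s\},\quad
\|xE_{|x|^2}(s,\infty)\|_2^2=\int_{\{\mu^2(x)>s\}}\mu^2(t,x)dt.
\end{equation}
For a symmetric function space $E$ on $(0,\infty)$, the space $E(\cM)$ consists of all $x$ with $\mu(x)\in E$, and $\|x\|_E=\|\mu(x)\|_E$. In particular, $x\in(\cL_2+\cL_\infty)(\cM)$ means that $\mu^2(x)$ is integrable on bounded intervals, and $\|x\|_{p,\infty}=\sup_{t>0}t^{1/p}\mu(t,x)$.

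As in \cite{LSZ}, the notation $x\otimes y\in E(\cA_1\otimes\cA_2)$ includes the requirement that $x$, $y$ and $x\otimes y$ be measurable with respect to $\tau_1$, $\tau_2$ and $\tau_1\otimes\tau_2$. In that case (see \cite{AFT})
\begin{equation}\label{tensor}
\mu(x\otimes y)\text{ is the decreasing rearrangement of }(u,v)\mapsto\mu(u,x)\mu(v,y).
\end{equation}
Indeed, the joint distributions of the pairs $(|x|\otimes1,1\otimes|y|)$ and $(\mu(u,x),\mu(v,y))$ agree on quadrants $(\alpha,\infty)\times(\beta,\infty)$, $\alpha,\beta>0$. By inclusion--exclusion and monotone convergence they agree on countable unions of quadrants, such as $\{(a,b)\in(0,\infty)^2:ab>r\}$.

\subsection{Majorisation}
For nonnegative nonincreasing functions on $(0,\infty)$, the relation $g\prec\prec h$ means that $\int_0^tg\leq\int_0^th$ for all $t>0$. The algebra $\cB(\cH)$ carries its usual trace, so that $\mu(T)$ is constant on each interval $[k-1,k)$. We use Ky Fan's maximum principle in the following form.

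\begin{lemma}\label{ky_fan}
Let $T:\cD\to\cH$ be a linear operator on a dense subspace $\cD\subset\cH$. Let $h\geq0$ be nonincreasing on $(0,\infty)$ and integrable on $(0,1)$. If
$$\sum_{k=1}^n\|T\xi_k\|^2\leq\int_0^nh(t)dt$$
for every finite orthonormal system $\xi_1,\dots,\xi_n\in\cD$, then $T$ extends to a bounded operator and $\mu^2(T)\prec\prec h$.
\end{lemma}
\begin{proof}
Boundedness is the case $n=1$. Let $\varepsilon>0$ and $k\leq\dim\cH$, and let $e$ be the projection onto the span of orthonormal vectors $\xi_1,\dots,\xi_{k-1}\in\cD$. Then $\|T(1-e)\|_\infty\geq\mu(k-1,T)$, so there is a unit vector $\xi_k\in(1-e)\cD\subset\cD$ with $\|T\xi_k\|^2\geq\mu^2(k-1,T)-\varepsilon$. For $k>\dim\cH$ we have $\mu(k-1,T)=0$. Choosing the vectors successively and letting $\varepsilon\to0$, we get $\int_0^t\mu^2(T)\leq\int_0^th$ for integer $t$. Between consecutive integers the left side is affine and the right side is concave, so the inequality holds for all $t$.
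\end{proof}

\section{Abstract Cwikel estimates}

Let $\cA_i$, $i=1,2$, be von Neumann algebras with faithful normal semifinite traces $\tau_i$, and let $\pi_i$ be normal $*$-representations of $\cA_i$ on $\cH$. (Normality is tacit in \cite{LSZ}, where it is used in the proof of Theorem 3.4.) Each $\pi_i$ is extended to $S(\cA_i,\tau_i)$ through the polar decomposition and the spectral theorem. Thus, for $e=E_{|x|^2}(s,\infty)$ with $s\geq0$,
$$\pi_i(e)=E_{|\pi_i(x)|^2}(s,\infty),\qquad \pi_i(xe)=\pi_i(x)\pi_i(e).$$
A densely defined bounded operator is identified with its closure. The following is assumed throughout the section.

\begin{hypothesis}\label{hyp}
If $x\in\cL_2(\cA_1)$ and $y\in\cL_2(\cA_2)$, then $\pi_1(x)\pi_2(y)$ is a Hilbert--Schmidt operator and $\|\pi_1(x)\pi_2(y)\|_2\leq\|x\|_2\|y\|_2$.
\end{hypothesis}

This is \cite[Hypothesis 3.1]{LSZ} with the normalisation adopted there. A constant $c$ on the right side is absorbed by replacing $\tau_1$ with $c^2\tau_1$.

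Given $x\in S(\cA_1,\tau_1)$, $y\in S(\cA_2,\tau_2)$ and $\lambda\geq0$, we put
\begin{equation}\label{cuts}
p_s=E_{|x|^2}(s,\infty),\qquad q_s=E_{|y|^2}(\lambda/s,\infty),\qquad s>0.
\end{equation}

\begin{lemma}\label{upper_part}
If $x\otimes y$ is $\tau_1\otimes\tau_2$-measurable, then
$$\int_0^\infty\|p_s\|_2^2\|yq_s\|_2^2\,ds=\int_0^\infty\big(\mu^2(t,x\otimes y)-\lambda\big)_+dt.$$
\end{lemma}
\begin{proof}
Let $f=\mu^2(x)$ and $g=\mu^2(y)$. By \eqref{distribution} and Tonelli's theorem, the left side equals
$$\iiint_{(0,\infty)^3}g(v)\chi_{\{s<f(u),\ sg(v)>\lambda\}}\,ds\,du\,dv=\iint_{(0,\infty)^2}\big(f(u)g(v)-\lambda\big)_+du\,dv.$$
By \eqref{tensor}, this is the right side.
\end{proof}

We now prove Theorem \ref{intro_thm}, together with a description of the domain of the product.

\begin{theorem}\label{main}
If $x\otimes y\in(\cL_2+\cL_\infty)(\cA_1\otimes\cA_2,\tau_1\otimes\tau_2)$, then $\pi_1(x)\pi_2(y)$ is defined and bounded on the whole of $\dom(\pi_2(y))$, and
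$$\mu^2(\pi_1(x)\pi_2(y))\prec\prec2\mu^2(x\otimes y).$$
\end{theorem}
\begin{proof}
Write $X=\pi_1(x)$, $Y=\pi_2(y)$ and $h=\mu^2(x\otimes y)$. Let $\xi_1,\dots,\xi_n\in\dom(Y)$ be orthonormal. Take $\lambda=h(n)$ in \eqref{cuts}, and let $P_s=\pi_1(p_s)$, $Q_s=\pi_2(q_s)$.

For numbers $a,b\geq0$ we have $\int_0^\infty\chi_{\{s<a\}}ds=a$ and $\int_0^\infty b\chi_{\{sb\leq\lambda\}}ds\leq\lambda$. By the spectral theorem for $|X|^2$ and $|Y|^2$, every $\eta\in\cH$ therefore satisfies
\begin{equation}\label{layers}
\int_0^\infty\|P_s\eta\|^2ds=\|X\eta\|^2,\qquad
\int_0^\infty\|Y(1-Q_s)\eta\|^2ds\leq\lambda\|\eta\|^2,
\end{equation}
where $\|X\eta\|=\infty$ precisely when $\eta\notin\dom(X)$.

The projection $Q_s$ preserves $\dom(Y)$, so
$$P_sY\xi_k=\pi_1(p_s)\pi_2(yq_s)\xi_k+P_sY(1-Q_s)\xi_k.$$
Since the $\xi_k$ are orthonormal and $\|P_s\|_\infty\leq1$, Hypothesis \ref{hyp} gives
\begin{equation}\label{split}
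\sum_{k=1}^n\|P_sY\xi_k\|^2\leq2\|p_s\|_2^2\|yq_s\|_2^2+2\sum_{k=1}^n\|Y(1-Q_s)\xi_k\|^2.
\end{equation}
(If one of $p_s$, $yq_s$ is not in $\cL_2$, then either the other one is zero or the right side is infinite, and \eqref{split} still holds.)

Integrate \eqref{split} over $s>0$. By \eqref{layers} and Lemma \ref{upper_part},
$$\sum_{k=1}^n\|XY\xi_k\|^2\leq2\int_0^\infty(h(t)-\lambda)_+dt+2n\lambda=2\int_0^nh(t)dt<\infty,$$
where the equality holds because $h$ is nonincreasing and $\lambda=h(n)$. The case $n=1$ shows that $Y$ maps $\dom(Y)$ into $\dom(X)$. Lemma \ref{ky_fan}, applied to $T=XY$ and the function $2h$, completes the proof.
\end{proof}

By the Lorentz--Shimogaki theorem \cite{LS}, every interpolation space $E$ for the couple $(L_2(0,\infty),L_\infty(0,\infty))$ admits a constant $C_E$ with the following property: if $g\in E$ and $\mu^2(f)\prec\prec\mu^2(g)$, then $f\in E$ and $\|f\|_E\leq C_E\|g\|_E$. We thus recover \cite[Corollary 1.2]{LSZ}.

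\begin{corollary}\label{cor}
Let $x\in S(\cA_1,\tau_1)$ and $y\in S(\cA_2,\tau_2)$.
\begin{enumerate}
\item If $E$ is an interpolation space for $(L_2,L_\infty)$ and $x\otimes y\in E(\cA_1\otimes\cA_2)$, then $\pi_1(x)\pi_2(y)\in E(\cB(\cH))$ and
$$\|\pi_1(x)\pi_2(y)\|_E\leq\sqrt2\,C_E\|x\otimes y\|_E.$$
\item If $2<p<\infty$ and $x\otimes y\in\cL_{p,\infty}(\cA_1\otimes\cA_2)$, then
$$\|\pi_1(x)\pi_2(y)\|_{p,\infty}\leq\Big(\frac{2p}{p-2}\Big)^{1/2}\|x\otimes y\|_{p,\infty}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem \ref{main} and the property just stated. For the second, Theorem \ref{main} gives
$$t\mu^2(t,\pi_1(x)\pi_2(y))\leq2\|x\otimes y\|_{p,\infty}^2\int_0^ts^{-2/p}ds=\frac{2p}{p-2}\|x\otimes y\|_{p,\infty}^2\,t^{1-2/p}$$
for every $t>0$.
\end{proof}

In the classical setting, $\cA_1=\cA_2=L_\infty(\bbR^d)$ act on $L_2(\bbR^d)$ by $f\mapsto M_f$ and $g\mapsto g(-i\nabla)$. Plancherel's theorem gives $\|M_fg(-i\nabla)\|_2=(2\pi)^{-d/2}\|f\|_2\|g\|_2$, so Hypothesis \ref{hyp} holds. Since $\|f\otimes g\|_{p,\infty}\leq\|f\|_p\|g\|_{p,\infty}$ by Tonelli's theorem, the second part of Corollary \ref{cor} contains Cwikel's estimate.

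\begin{remark}\label{rem_lower}
\upshape Theorem \ref{main} fails if $2$ is replaced by a constant smaller than $4/3$. Let $0<\varepsilon<\frac12$, let $\cH=\bbC^2$, and let $\cA_1=\cA_2=\bbC^2$ with the trace given by the weights $w_1=\varepsilon$, $w_2=\varepsilon^{-1}$. Set
$$\pi_1(x)=\diag(x),\quad\pi_2(y)=U\diag(y)U^*,\quad
U=\begin{pmatrix}\varepsilon&\sqrt{1-\varepsilon^2}\\ \sqrt{1-\varepsilon^2}&-\varepsilon\end{pmatrix}.$$
Hypothesis \ref{hyp} holds because $|U_{ij}|^2\leq w_iw_j$. Take $x=y=(a,a^{-1})$ with $a^2=(\sqrt2\,\varepsilon)^{-1}$. Then $\int_0^1\mu^2(t,x\otimes y)dt=\frac32-\varepsilon^2$, whereas
$$\int_0^1\mu^2(t,\pi_1(x)\pi_2(y))dt=\|\diag(x)U\diag(y)\|_\infty^2\longrightarrow
\left\|\begin{pmatrix}1/\sqrt2&1\\1&0\end{pmatrix}\right\|_\infty^2=2$$
as $\varepsilon\to0$. We do not know the optimal constant.
\end{remark}

\end{document}
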